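\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\Nt}{\tilde N}
\newcommand{\m}{\mathbf m}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\ep}{\varepsilon}
\begin{document}
\begin{titlepage}
\begin{center}
\Large\bf Canonical solution of long-range interacting rotators\\
in the critical region, on both sides of $\alpha=d$
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}
\vspace{1cm}
\begin{center}\large\bf Abstract\end{center}
\vspace{0.5cm}
{\small
Rotators on a $d$-dimensional lattice with couplings $r^{-\alpha}$ are known to
have the mean field free energy when $\alpha<d$. We prove that in the critical
region the reduction to the mean field model holds in the larger range
$\alpha<\min(3d/2,d+2)$, and that it extends to the fluctuations. No small
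parameter is assumed. For $\alpha>d$ we obtain the asymptotic equation of state.
In the whole range we compute the field dependence of the partition function of
$N$ rotators inside the critical window, with a relative error that tends to
zero. We also locate the window: it contains the mean field critical temperature
for $\alpha\le 3d/4$, but not for $3d/4<\alpha<d$.}
\end{titlepage}

\section{Introduction}
We study $N$ classical rotators, with angles $\theta_i$ and momenta $J_i$, on a
periodic $d$-dimensional lattice:
\begin{equation}\label{ham}
H=\frac12\sum_i J_i^2+\frac1{2\Nt}\sum_{i\ne j}
\frac{1-\cos(\theta_i-\theta_j)}{r_{ij}^\alpha},
\qquad \Nt=\sum_{j\ne i}\frac1{r_{ij}^\alpha}.
\end{equation}
The case $\alpha=0$ is the hamiltonian mean field (HMF) model of Antoni and Ruffo
\cite{AR}. At inverse temperature $\beta$, and in a field $B$ measured in units of
the temperature, its magnetization solves $M=(I_1/I_0)(\beta M+B)$. Near the
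critical point $\beta=2$ this equation becomes
\begin{equation}\label{hmf}
B\simeq M^3-(\beta-2)M .
\end{equation}
At the critical point the magnetization is of order $N^{-1/4}$, and its limiting
density is the exponential of a quartic \cite{DN,KN}.

Following the numerical work of \cite{AT,TA}, Campa, Giansanti and Moroni
\cite{CGM} found that for $\alpha<d$ model (\ref{ham}) has the HMF free energy in
the thermodynamic limit. Their saddle point calculation gives no usable expression
for $\alpha>d$, and it does not resolve the critical fluctuations. The equivalence
was later extended to other spins and ensembles \cite{CGM2,BBDR,Mori}. Goto and
Yamaguchi \cite{GY} observed that the finite size effects in the disordered phase
depend on $\alpha$. For Ising spins, Deb and Mukherjee \cite{DM} proved the quartic
law under conditions which, for power law couplings, require $\alpha<3d/4$. They
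also exhibited a graph, on the border of their conditions, for which the law
acquires a quadratic term.

For $\alpha>d$ the renormalization group predicts mean field exponents as long as
$\alpha<3d/2$ \cite{FMN}. Aizenman and Fern\'andez \cite{AF} proved this for Ising
type models, in the form of bounds up to constants. Br\'ezin and Zinn-Justin
\cite{BZ} predicted a universal profile across the critical window of a periodic
system above the upper critical dimension. Liu, Park and Slade \cite{LPS} state it
as a conjecture for both short and long range models. The quartic law has been
proved for weakly coupled $|\varphi|^4$ fields in $d\ge4$, by Michta, Park and Slade
on the hierarchical lattice \cite{MPS} and by Park on the ordinary one \cite{Park}.
For rotators, Duminil-Copin, Markar, Panis and Slade \cite{DMPS} obtained mean field
bounds on the two-point function when $d>4$ and the coupling is sufficiently spread
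out. These last three results need a small parameter, and model (\ref{ham}) has none
when $\alpha>d$.

\section{Partition function}
We shall show that the critical region of (\ref{ham}) reduces to that of HMF, in
every dimension, whenever
\begin{equation}\label{range}
0<\alpha<\min(3d/2,\,d+2).
\end{equation}
We put $\sigma=\max(\alpha-d,0)$. Let $\mathcal L$ be any Bravais lattice with
shortest distance $1$. The system is the torus $\mathcal L/L\mathcal L$, with
$N=L^d$, and $r_{ij}$ is the nearest image distance. For $\alpha>d$ we also allow
$r_{ij}^{-\alpha}$ to be summed over all periodic images. In that range $\Nt$ has a
finite limit $\Nt_\infty$, and we call $\beta_c$ the critical point of the infinite
lattice: the supremum of the $\beta$ at which the susceptibility with free boundary
conditions is finite.

Let $\m_i=(X_i,Y_i)=(\cos\theta_i,\sin\theta_i)$ and
$\mathbf M=N^{-1}\sum_i\m_i$. The partition function $Z(\beta,\mathbf B)$ is the
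integral of $\exp(-\beta H+N\mathbf B\cdot\mathbf M)$. We prove that there are
constants $0<a\le1$ and $b>0$, depending only on $\mathcal L$ and $\alpha$, and a
sequence $\beta_N$, defined in (\ref{betaN}), such that the function
\begin{equation}
\Phi_{t,\y}(\x)=\y\cdot\x+\tfrac12\,a\,t\,|\x|^2-b\,|\x|^4,\qquad \x\in\mathbb R^2,
\end{equation}
describes the model in the following sense.

\medskip\noindent
(i) For every $t$ and $\y$, if $\beta=\beta_N+(t+o(1))N^{-1/2}$, then
\begin{equation}\label{window}
\lim_{N\to\infty}\frac{Z(\beta,N^{-3/4}\y)}{Z(\beta,0)}
=\frac{\int d^2x\;e^{\Phi_{t,\y}(\x)}}{\int d^2x\;e^{\Phi_{t,0}(\x)}} .
\end{equation}
Thus $N^{1/4}\mathbf M$ converges, with all its moments, to the law with density
proportional to $e^{\Phi_{t,0}}$. For $\alpha\le d$ the constants are those of HMF,
$a=1$ and $b=1/4$.

\medskip\noindent
(ii) For $\alpha\le d$ one has $0\le\beta_N-2=O(\Nt^{-2}+N^{-1}\ln N)$, and
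\begin{equation}\label{shift}
\beta_N=2+\frac{2\zeta+o(1)}{\Nt^2},\qquad
\zeta=\sum_{j\in\mathcal L\setminus\{0\}}|j|^{-2\alpha}
\qquad(d/2<\alpha<d).
\end{equation}
For $\alpha>d$ one has $\beta_N=\beta_c+O(L^{-\sigma})$. If the images are summed,
then $\beta_N=\beta_c+o(N^{-1/2})$, so $\beta_c$ can replace $\beta_N$ in (i).

\medskip\noindent
(iii) For $\alpha>d$ let
$P(\beta,\mathbf B)=\lim_{N\to\infty}N^{-1}\ln[Z(\beta,\mathbf B)/Z(\beta,0)]$. Then
\begin{equation}\label{TL}
\lim_{s\downarrow0}s^{-4}P(\beta_c+s^2t,\,s^3\y)
=\max_\x\Phi_{t,\y}(\x)-\max_\x\Phi_{t,0}(\x).
\end{equation}

\medskip
We switch on the couplings in order of increasing range. The use of differential
equations in the range is borrowed from Hutchcroft's treatment of long-range
percolation \cite{Hut}. Here the quantity that flows is the nonlinear part of the
free energy. At range $\rho$ the Lee--Yang theorem will show that it is purely
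quartic for $M^2\ll\rho^{-d/2}$, while the longer couplings act on it like a mean
field for $M^2\gg\rho^{\sigma-d}$. The two regions overlap when $\sigma<d/2$.
Throughout, $C$ and $c$ are positive constants independent of $L$ and $\rho$.

\paragraph{Correlation inequalities.}
Take any symmetric matrix $A_{ij}\ge0$ with zero diagonal, fields $h_i\ge0$, and the
weight $\exp(\frac12\sum A_{ij}\m_i\cdot\m_j+\sum h_iX_i)$. A semicolon denotes a
covariance and the subscript $0$ denotes zero field. We use three classical results.
\begin{itemize}
\item Ginibre's inequalities \cite{Gin}: $\av{\cos n\cdot\theta}\ge0$ and
$\av{\cos n\cdot\theta;\cos n'\cdot\theta}\ge0$ for integer vectors $n,n'$. Hence
$\av{\cos n\cdot\theta}$ increases with the couplings and the fields.
\item The inequalities $\av{Y_iY_j;X_k}\le0$ and $\av{Y_iY_j;X_kX_l}\le0$
\cite{MD}.
\item The Lee--Yang theorem \cite{DN,LS}: for every set $D$ of sites, the zeros in
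$h$ of $\av{\exp(h\sum_{i\in D}X_i)}_0$ are purely imaginary.
\end{itemize}
Put $G_{ij}=\av{X_iX_j}_0$ and $u_{ij,kl}=\av{Y_iY_j;X_kX_l}_0\le0$. Then
\begin{equation}\label{chain}
0\le\av{X_i;X_j}\le\av{Y_iY_j}\le G_{ij}.
\end{equation}
The outer inequalities follow from the first two results. The middle one is also
known (compare \cite{EL}), and Ginibre's method proves it quickly. Write two
independent copies of the angles as $\vartheta\pm\vartheta'$. Then
\[
\av{Y_iY_j}-\av{X_i;X_j}=-\av{e^{\mathrm i\theta_i};e^{\mathrm i\theta_j}}
=2\av{\cos(\vartheta_i+\vartheta_j)\sin\vartheta_i'\sin\vartheta_j'}.
\]
The doubled weight is the exponential of a sum of terms
$\cos(\vartheta_k-\vartheta_l)\cos(\vartheta'_k-\vartheta'_l)$ and
$\cos\vartheta_k\cos\vartheta'_k$ with nonnegative coefficients. On expanding it,
each $\vartheta$ integral is that of a product of cosines, and each $\vartheta'$
integral is that of a polynomial in the $\cos\vartheta'_k$, $\sin\vartheta'_k$ with
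nonnegative coefficients. Both are nonnegative.

An $O(2)$ invariant tensor of rank four is a combination of the three products of
Kronecker symbols. So the fourth cumulant of $X_i,X_j,X_k,X_l$ in zero field is
$U_{ijkl}=u_{ij,kl}+u_{ik,jl}+u_{il,jk}\le0$. Along a path of couplings with
derivative $\dot A\ge0$ we therefore have
\begin{equation}\label{dG}
\dot G_{kl}=(G\dot AG)_{kl}+\tfrac12\sum_{ij}\dot A_{ij}(U_{ijkl}+u_{ij,kl})
\le(G\dot AG)_{kl}.
\end{equation}

Now let $A$ be translation invariant. We write $\nm{\cdot}_p$ for the $\ell^p$ norm
of a row of a matrix, and set $\chi=\nm G_1\ge\frac12$ and $\Gamma=1+G+AG$. We need a
tree bound of the Aizenman--Fr\"ohlich type \cite{tree},
\begin{equation}\label{tree}
-u_{ij,kl}\le2\sum_nG_{in}G_{jn}\,(G_{kn}\Gamma_{ln}+\Gamma_{kn}G_{ln}),
\end{equation}
and an inequality of the Simon--Lieb--Rivasseau type \cite{SLR},
\begin{equation}\label{lieb}
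\chi^\Omega\le\chi\le\chi^\Omega+\varphi_\Omega\,\chi,\qquad
\varphi_\Omega=\sum_{i\in\Omega,\,j\notin\Omega}G^\Omega_{0i}A_{ij}.
\end{equation}
Here $G^\Omega$ refers to the system restricted to a set $\Omega\ni0$, and
$\chi^\Omega=\sum_iG^\Omega_{0i}$.

To have them in exactly this form we derive both from the random walk representation
\cite{BFS}. For $\xi\in[0,\frac12]^N$ let $\eta_i=\sqrt{1-2\xi_i}$,
$\phi_i=\eta_i\m_i$ and
$[F]_\xi=\int d^N\theta\,F(\phi)\exp(\frac12\sum A_{ij}\phi_i\cdot\phi_j)$. Put
$[F]_\xi=0$ if some $\xi_i>\frac12$. The divergence theorem on the disc of radius
$\eta_i$ gives
\[
[\phi_{iy}F]_\xi=\int_0^\infty d\tau\,
\Big[\frac{\partial F}{\partial\phi_{iy}}+\sum_jA_{ij}\phi_{jy}F\Big]_{\xi+\tau e_i}.
\]
We iterate this; the $n$th remainder is bounded by $\mathrm{const}^n/n!$. For $F$
depending only on the $x$ components we get
$[\phi_{iy}\phi_{jy}F]_\xi=\int d\pi_{ij}(\xi')\,[F]_{\xi+\xi'}$. The positive
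measure $\pi_{ij}$ is a sum over walks from $i$ to $j$, with a factor $A$ for each
step and a waiting time $\tau$, of Lebesgue measure, for each visit. The variable
$\xi'_n$ is the total time spent at $n$. Splitting one waiting time at $n$ in two
shows that $\xi_n\pi_{ij}$ is the convolution $\pi_{in}*\pi_{nj}$.

Let $z(\xi)=[1]_\xi/[1]_0$ and $G^\xi_{kl}=[\phi_{kx}\phi_{lx}]_\xi/[1]_\xi\le G_{kl}$.
Then
\[
-u_{ij,kl}=\int d\pi_{ij}\,z\,(G_{kl}-G^\xi_{kl}),\qquad
\int d\pi_{ij}\,z\,\xi_n=\int d\pi_{in}\,z\,G^\xi_{nj}\le G_{in}G_{nj}.
\]
The system $\xi$ consists of rotators with couplings $\eta_i\eta_jA_{ij}$, and
$1-\eta_i\eta_j\le2\xi_i+2\xi_j$. Integration of (\ref{dG}) gives
$G_{kl}-G^\xi_{kl}\le2\sum_n\xi_n(G_{kn}\Gamma_{ln}+\Gamma_{kn}G_{ln})$, which proves
(\ref{tree}).

Next, $-\ln z(\xi)$ is an integral of the energies $\av{\m_i\cdot\m_j}$ as the
couplings rise from $\eta_i\eta_jA_{ij}$ to $A_{ij}$. By Ginibre's inequalities,
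$z\le z^\Omega$ when $\xi$ is supported in $\Omega$. Cutting each walk at its first
exit from $\Omega$ gives
$G_{0k}\le G^\Omega_{0k}+\sum_{i\in\Omega,j\notin\Omega}G^\Omega_{0i}A_{ij}G_{jk}$,
and (\ref{lieb}) follows.

\paragraph{The effect of adding couplings.}
With $S=\sum_iX_i$, define
\[
p(h)=\frac1N\ln\av{e^{hS}}_0=\tfrac12\chi h^2-q(h),\qquad
\lambda=-\frac1{24}\sum_{jkl}U_{0jkl}.
\]
The quantities we follow are
\begin{equation}
f=\nm A_1+1/\chi,\qquad V(M)=q(M/\chi),\qquad g=\lambda/\chi^4 .
\end{equation}
From $U_{0000}=-3/8$ and (\ref{tree}),
\begin{equation}\label{gbound}
\lambda\ge1/64,\qquad g\le2+\nm A_1 .
\end{equation}
As in \cite{New}, we factorize over the Lee--Yang zeros $\pm\mathrm i\omega_n$:
\begin{equation}\label{LY}
Nq(h)=\sum_n\Big[\frac{h^2}{\omega_n^2}-\ln\Big(1+\frac{h^2}{\omega_n^2}\Big)\Big],
\qquad N\lambda=\frac12\sum_n\omega_n^{-4}.
\end{equation}
Term by term we see that, for $h\ge0$,
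\begin{equation}\label{qb}
0\le q\le\lambda h^4,\quad 0\le q'\le\min(\chi h,4\lambda h^3),\quad
q''\le12\lambda h^2,\quad q/h^2\ \text{increases}.
\end{equation}
Let $W_j=-\frac12\sum_{kl}(U_{0jkl}+u_{0j,kl})=\chi^2-\frac12\av{S^2;\m_0\cdot\m_j}_0$.
By Ginibre's inequalities and (\ref{tree}),
\begin{equation}\label{W}
0\le W_j\le\chi^2,\qquad\sum_jW_j=16\lambda,\qquad
W_j\le8\nm\Gamma_1^2\,(\Gamma^2)_{0j}.
\end{equation}
Along a translation invariant path with $\dot A\ge0$, (\ref{dG}) gives
$\dot\chi=\chi^2\nm{\dot A}_1-w$, where $w=\sum_j\dot A_{0j}W_j$. Hence
\begin{equation}\label{df}
0\le\dot f=w/\chi^2\le16\,g\chi^2\nm{\dot A}_\infty .
\end{equation}
In particular $f\ge2$, its value at $A=0$.

In a uniform field $h$,
\[
\dot p=\tfrac12\sum_j\dot A_{0j}\,(\av{\m_0\cdot\m_j}-2G_{0j})
=\tfrac12\nm{\dot A}_1\,p'^2-E,
\]
where $E=\frac12\sum_j\dot A_{0j}(2G_{0j}-\av{X_0;X_j}-\av{Y_0Y_j})$. By
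(\ref{chain}), $0\le E\le\nm{\dot A}_\infty q''$. Now set $h=M/\chi$ and differentiate
at fixed $M$. The terms $\nm{\dot A}_1\chi hq'$ cancel, and
\[
\dot V=-\tfrac12\nm{\dot A}_1q'^2+E-\tfrac12wh^2+whq'/\chi .
\]
With (\ref{qb}) and (\ref{W}) this gives
\begin{equation}\label{dV}
|\dot V(M)|\le g\chi^2\big(8g\nm{\dot A}_1M^6+20\nm{\dot A}_\infty M^2\big).
\end{equation}

\paragraph{Truncation of the range.}
Let $\psi$ be the convolution with itself of the indicator of the ball of radius
$\frac12$ in $\mathbb R^d$. It is radial and positive definite, and it vanishes
outside the unit ball. We normalize it so that
$\int_0^\infty v^{-\alpha-1}\psi(j/v)\,dv=|j|^{-\alpha}$; see \cite{HS} for such
decompositions. Put
\[
\gamma=\beta/\Nt,\qquad \ep=\frac{d/2-\sigma}{4d},\qquad R=L^{1-2\ep},
\]
and define
\begin{equation}
(A_\rho)_{0j}=\gamma\int_0^\rho v^{-\alpha-1}\psi(j/v)\,dv\quad(j\ne0),\qquad
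\kappa_\rho=\beta-\nm{A_\rho}_1 .
\end{equation}
The coupling $A_\rho$ has range $\rho$, and $A_1=0$. The number $\kappa_\rho$ is the
total strength of the couplings left out. A subscript $\rho$ marks quantities
computed with $A_\rho$. For large $L$ and $1\le\rho\le R$, with a dot for $d/d\rho$,
comparison of sums with integrals gives
\begin{equation}\label{sizes}
\nm{\dot A}_1\le C\beta\rho^{-\sigma-1},\qquad
\nm{\dot A}_\infty\le C\rho^{-d}\nm{\dot A}_1,\qquad
c\beta\rho^{-\sigma}\le\kappa_\rho\le C\beta\rho^{-\sigma}.
\end{equation}
(At $\alpha=d$ the lower bound holds because $\ln(L/R)=2\ep\ln L$.)

The product $\kappa_R\chi_R$ increases strictly from $0$ to $\infty$ with $\beta$. We
define $\beta_N$ as the solution of
\begin{equation}\label{betaN}
\kappa_R\chi_R=1,\qquad\text{that is,}\qquad\beta=f_R .
\end{equation}
Thus $\beta_N\ge2$. We call the coupling \emph{regular up to $\rho$} if
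$c\le\beta\le C$ and $\chi_{\rho'}\le C\rho'^{\,\sigma}$ for $1\le\rho'\le\rho$. By
(\ref{df}), $1/\chi$ falls no faster than $\nm A_1$ rises. So regularity up to $\rho$
survives, with other constants, a change of $\beta$ by $o(\rho^{-\sigma})$.

We claim that
\begin{equation}\label{reg}
\beta\ge1\ \text{ and }\ \kappa_R\chi_R\le2
\quad\Longrightarrow\quad\text{regularity up to }R .
\end{equation}
For $\alpha\le d$ this follows from $\kappa_R\ge c\beta$ and
$\frac12\le\chi_\rho\le\chi_R$. Let $\alpha>d$. At any $\rho$ where
$1/\chi_\rho\ge\kappa_\rho/4$, relations (\ref{gbound}), (\ref{df}) and (\ref{sizes})
give
\[
\frac d{d\rho}\Big(\frac1{\chi_\rho}-\frac{\kappa_\rho}2\Big)
=\dot f-\tfrac12\nm{\dot A}_1
\le\big(C\beta^{-1}\rho^{2\sigma-d}-\tfrac12\big)\nm{\dot A}_1 .
\]
Since $2\sigma<d$, the right side is nonpositive for $\rho$ above a constant
$\rho_0$. By continuity, the inequality $1/\chi_\rho\ge\kappa_\rho/2$ propagates from
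$\rho=R$ down to $\rho_0$. Below $\rho_0$ we use $\chi_\rho\le\chi_{\rho_0}$. If
$\beta\ge2C$ we can take $\rho_0=1$, and the inequality then reads $2\ge\beta/2$. So
$\beta$ is bounded, and (\ref{reg}) is proved.

\paragraph{The truncated system is quartic.}
Assume regularity up to a large $\rho$, on any torus of side at least
$\ell=\ell(\rho)=\lceil\rho^{1+2\ep}\rceil$. Note that $\ell(R)=o(L)$.

We first show that correlations decay on the scale $\rho$; a related comparison of
correlation length and susceptibility is made in \cite{DMPS}. Let
$j_\nu\in(-L/2,L/2]$ be one lattice coordinate of $j$, and write
$\{F\}=\sum_jF_{0j}\cosh\mu j_\nu$. For even nonnegative kernels,
$\{FF'\}\le\{F\}\{F'\}$. The kernel $G\dot AG-\dot G$ is nonnegative and has row sum
$w$, so $\{\dot G\}\le\{G\}^2\{\dot A\}-w$. Therefore $\Delta=1/\chi-1/\{G\}$
satisfies
\[
\dot\Delta\le\{\dot A\}-\nm{\dot A}_1+w\,(\chi^{-2}-\{G\}^{-2})
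\le\{\dot A\}-\nm{\dot A}_1+2w\Delta/\chi .
\]
It vanishes at range $1$, and $w/\chi\le C\rho^{2\sigma-d-1}$ is integrable. For
$\mu\rho\le1$, Gronwall's inequality and $\alpha<d+2$ give
\[
\Delta\le C(\{A_\rho\}-\nm{A_\rho}_1)\le C\mu^2\rho^{2-\sigma}.
\]
With $\mu=c/\rho$ and $c$ small this is at most $1/(2\chi)$. Using also (\ref{W}), we
obtain
\begin{equation}\label{decay}
\{G\}\le2\chi,\qquad \sum_jW_j\cosh\mu j_\nu\le C\chi^4\qquad(\mu=c/\rho).
\end{equation}

Let $D$ be a cube of side $\ell$ in lattice coordinates, and let
$\lambda_D=-\frac1{24}\sum_{i,j,k,l\in D}U_{ijkl}$. All terms have the same sign. By
(\ref{decay}), those that involve a distance greater than $\rho^{1+\ep}$ contribute
to $\lambda$ less than any power of $1/\rho$. Since $\lambda\ge1/64$,
\begin{equation}\label{lamD}
(1-C\rho^{-\ep})\,\lambda\le\lambda_D/\ell^d\le\lambda .
\end{equation}
For fields $h_i\ge0$ put
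$Q=\frac12\sum h_iG_{ij}h_j-\ln\av{\exp\sum h_iX_i}_0$. By (\ref{chain}) all its
second derivatives are nonnegative. So $\partial Q/\partial h_i$, in a field $h$
confined to $D$, is at most its value $q'(h)$ in the uniform field. Integration gives
$Q(h1_D)\le\ell^dq(h)$.

On the other hand $Q(h1_D)$ has a representation (\ref{LY}), with $\lambda_D$ in
place of $N\lambda$. From $v-\ln(1+v)\ge v^2/2-v^3/3$ and
$\sum\omega_n^{-6}\le(\sum\omega_n^{-4})^{3/2}$ we get
$Q(h1_D)\ge\lambda_Dh^4-(\lambda_Dh^4)^{3/2}$. Together with (\ref{qb}) and
(\ref{lamD}), this proves
\begin{equation}\label{quartic}
g_\rho M^4\big(1-C\rho^{-\ep}-C\ell^{d/2}M^2\big)\le V_\rho(M)\le g_\rho M^4 .
\end{equation}

We next compare two ranges $\rho\le\rho'$, assuming regularity up to $\rho'$. Let
$\bar g$ be the maximum of $g$ between them. Integration of (\ref{df}) and (\ref{dV})
gives
\begin{equation}\label{drift}
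0\le f_{\rho'}-f_\rho\le C\rho^{\sigma-d},\qquad
|V_{\rho'}-V_\rho|\le C\bar g\,(\rho'^{\,\sigma}M^6+\rho^{\sigma-d}M^2).
\end{equation}
Take $\rho'\le2\rho$ and
\begin{equation}\label{Mrho}
M^2=\rho^{-d/2-(d+1)\ep}.
\end{equation}
By the choice of $\ep$, every error in (\ref{quartic}) and in the second part of
(\ref{drift}) is then $O(\bar gM^4\rho^{-\ep})$. So $g$ varies by at most
$C\bar g\rho^{-\ep}$ on $[\rho,\rho']$, and
$g_{\rho'}/g_\rho=1+O(\rho^{-\ep})$ for large $\rho$. We multiply these estimates
over dyadic scales, and use $\lambda\ge1/64$ at one fixed large scale. The result,
now for arbitrary $\rho'\ge\rho$, is
\begin{equation}\label{gconv}
g_{\rho'}=g_\rho\,(1+O(\rho^{-\ep})),\qquad c\le g_{\rho'}\le C .
\end{equation}

\paragraph{The constants for $\alpha\le d$.}
For fixed $\rho$ we have $\nm{A_\rho}_1\to0$ as $N\to\infty$. Hence
$\chi_\rho\to\frac12$, the rotators in $D$ become independent, and
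$\lambda_D/\ell^d\to1/64$. Letting $\rho\to\infty$ afterwards in (\ref{lamD}) and
(\ref{gconv}) gives $g_R\to1/4$. Applied to the path $\beta\mapsto A_R$, (\ref{df})
gives $0\le\partial f_R/\partial\beta\le C/\Nt\to0$. Thus, with $a=1$ and $b=1/4$,
\begin{equation}\label{input}
g_R\to b,\qquad N^{1/2}(\beta-f_R)\to at
\qquad\text{if }\ \beta=\beta_N+(t+o(1))N^{-1/2}.
\end{equation}

To locate $\beta_N=f_R$ we integrate (\ref{df}) along $A=vA_R$, $0\le v\le1$. Write
$G=\frac12+G^\circ$ and $\Gamma=\frac32+\Gamma^\circ$. By (\ref{dG}),
$0\le G^\circ\le GAG$. So $\nm{G^\circ}_p$ and $\nm{\Gamma^\circ}_p$ are at most
$C\nm A_p$ for $p=1,2$. For $j\ne0$, (\ref{W}) gives
$W_j\le C(\Gamma^\circ+\Gamma^\circ\Gamma^\circ)_{0j}$, and the Schwarz inequality
yields
\[
0\le\beta_N-2\le C\nm{A_R}_2^2=O(\Nt^{-2}+N^{-1}\ln N).
\]

For $\alpha<d$ we can be more precise, because $\delta=\nm{A_R}_1\to0$. By
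(\ref{tree}), the terms of $W_j$ with $k$ or $l$ outside $\{0,j\}$ add up to at most
$C(\delta\Gamma^\circ+\Gamma^\circ\Gamma^\circ)_{0j}$. This has $\ell^2$ norm
$O(\delta\nm A_2)$. The other terms add up to
\[
(\tfrac12+G_{0j})^2-\tfrac12\av{\m_0\cdot\m_j;\m_0\cdot\m_j}_0
=G_{0j}+3G_{0j}^2-\tfrac14\av{\cos2(\theta_0-\theta_j)}_0 .
\]
The last average lies between $0$ and $4G_{0j}^2$, as we see by fixing $\theta_j=0$
and applying (\ref{chain}) at the site $0$. Moreover $G_{0j}$ is at least its two-site
value $\frac12(I_1/I_0)(A_{0j})$ and at most $(GAG)_{0j}$. Both bounds equal
$A_{0j}/4$ up to $O(\delta\nm A_2)$ in $\ell^2$. Since $\chi=\frac12+O(\delta)$, we
obtain $\dot f=v\nm{A_R}_2^2(1+O(\delta))$ and
\[
\beta_N=2+\tfrac12\nm{A_R}_2^2\,(1+o(1)).
\]
For $\alpha>d/2$ we have $\nm{A_R}_2^2\sim\gamma^2\zeta\sim4\zeta/\Nt^2$. This is
(\ref{shift}).

\paragraph{The constants for $\alpha>d$.}
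We now use $\gamma$ as the parameter, put $\gamma_c=\beta_c/\Nt_\infty$, and compare
different tori. Suppose that $\gamma$ is regular up to a large $\rho$ on one torus of
side at least $\ell$. In (\ref{lieb}) take for $\Omega$ a centred cube of side
$\lfloor\ell/2\rfloor$. The numbers $\chi^\Omega$ and $\varphi_\Omega$ are the same on
all tori of side at least $\ell$. By (\ref{decay}), $\varphi_\Omega$ is smaller than
any power of $1/\rho$. So $f_\rho$ is the same on all these tori to that accuracy.
The same argument at smaller ranges shows that $\gamma$ is regular on all of them.

We show first that $\gamma_c$ is finite and regular at all ranges, and that
\begin{equation}\label{fc}
f_\rho(\gamma_c)=\beta_c+O(\rho^{\sigma-d}).
\end{equation}
Since $f\ge2$, we have $\beta_c\ge2$. Let $1/\Nt_\infty<\gamma<\gamma_c$. For the
untruncated coupling, $\varphi_\Omega\to0$ as $\Omega\uparrow\mathcal L$, by dominated
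convergence. By (\ref{lieb}), $\chi_R$ then stays bounded as $L\to\infty$, while
$\kappa_R\to0$. So (\ref{reg}) applies for large $L$, with constants independent of
$\gamma$. In particular $\gamma_c<\infty$. Also
$f_R\ge\nm{A_R}_1\to\gamma\Nt_\infty$. By (\ref{drift}) and the comparison of tori,
$f_\rho(\gamma)\ge\gamma\Nt_\infty-C\rho^{\sigma-d}$ on every torus of side at least
$\ell$. On a fixed torus we can let $\gamma\uparrow\gamma_c$, which gives regularity
and the lower bound in (\ref{fc}).

For the upper bound, suppose that $f_\rho(\gamma)>\gamma\Nt_\infty+\rho^{\sigma-d}$ at
$\gamma_c$, for a large $\rho$. The same then holds at some $\gamma>\gamma_c$ that is
still regular up to $\rho$. It also holds on all larger tori, with
$\frac12\rho^{\sigma-d}$ as the last term. Adding the remaining couplings increases
$f$, so the untruncated model has $1/\chi\ge\frac12\rho^{\sigma-d}$ on all these tori.
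This contradicts $\gamma>\gamma_c$.

Next we show that $g_\rho$ has a limit $b$ when $\rho\to\infty$ and
$\gamma-\gamma_c=o(\rho^{-\sigma})$. By (\ref{gconv}) the limit is then positive. In
view of (\ref{lamD}) and (\ref{gconv}), it suffices that $\chi$ and $\lambda_D$
converge at each fixed range, as $L\to\infty$ and $\gamma\to\gamma_c$. For $\chi$ this
follows from (\ref{lieb}) and (\ref{decay}). For $\lambda_D$, switch off the bonds
that leave a large cube $\Omega\supset D$. By Ginibre's inequalities and
(\ref{chain}), in the field $h1_D$,
\[
0\le\frac{\partial}{\partial A_{ij}}\ln\av{e^{h\sum_DX_k}}_0
\le\av{X_i}\av{X_j}\le h\sum_{k\in D}G_{ik}.
\]
By (\ref{decay}) the total change tends to zero as $\Omega$ grows, uniformly in $L$
and $\gamma$. So the law of the bounded variable $\sum_DX_k$ converges, and so does
$\lambda_D$.

It remains to find the slope of $f_\rho$. From (\ref{dG}),
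$\nm{\dot G}_2\le\chi^2\nm{\dot A}_2\le C\rho^{\sigma-d/2-1}$. Under regularity this
gives, for $\rho_1\le\rho$,
\begin{equation}\label{bubble}
\nm{\Gamma_\rho}_2\le C,\qquad
\nm{\Gamma_\rho-\Gamma_{\rho_1}}_2\le C\rho_1^{\sigma-d/2}.
\end{equation}
By (\ref{W}), at range $\rho$ we have
$W_j/\chi^2\le C(\Gamma_{\rho_1}^2)_{0j}+C\rho_1^{\sigma-d/2}$. We use this bound for
the part $A_\rho-A_{\rho_1}$ of the coupling, and $W_j\le\chi^2$ for the part
$A_{\rho_1}$. Then
\begin{equation}\label{slope}
0\le\gamma\frac{\partial f_\rho}{\partial\gamma}
=\sum_j(A_\rho)_{0j}\frac{W_j}{\chi^2}
\le\gamma\Nt_\infty-c\rho_1^{-\sigma}+C\rho_1^{-d/2}.
\end{equation}
With $\rho_1$ large and fixed, the slope stays below $\Nt_\infty$ by a positive
constant.

To prove that the slope converges, let $F_n(\gamma)$ be $f_\rho$ for $\rho=2^n$,
computed on the torus of side $\ell(\rho)$. On this torus $\gamma$ multiplies the
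observable $\mathcal E=(2\gamma)^{-1}\sum A_{ij}\m_i\cdot\m_j$. By (\ref{dG}) and
(\ref{bubble}) its variance $\partial_\gamma\av{\mathcal E}$ is at most $C\ell^d$. This
remains true within a distance $\ell^{-d/2}=o(\rho^{-\sigma})$ of a regular $\gamma$.
Integrating twice, we find that
$\av{\exp[\pm\ell^{-d/2}(\mathcal E-\av{\mathcal E})]}\le C$. Now
$\ell^d\partial_\gamma^k\chi$ is the joint cumulant of $S^2$ with $k$ copies of
$\mathcal E$, and $\av{S^4}_0\le3\av{S^2}_0^2$. Hence
$|\partial_\gamma^k\chi|\le C_k\chi\ell^{kd/2}$ and $|F_n^{(k)}|\le C_k\ell^{kd/2}$.

If $\gamma$ is regular up to $2\rho$, the difference $F=F_{n+1}-F_n$ is
$O(\rho^{\sigma-d})$, by (\ref{drift}) and the comparison of tori. On an interval of
length $\delta$, Taylor's formula gives
\[
\sup|F'|\le C_k\big(\delta^{-1}\sup|F|+\delta^{k-1}\sup|F^{(k)}|\big).
\]
With $\delta=\ell^{-d/2}\rho^{-\ep}$ and $k$ large we get
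$|F'_{n+1}-F'_n|\le C2^{-\ep n}$. Each $F_n'$ is continuous. So $F_n'(\gamma)$ has a
limit when $n\to\infty$ and $\gamma-\gamma_c=o(2^{-\sigma n})$. We call it
$(1-a)\Nt_\infty$, and (\ref{slope}) shows that $0<a\le1$. Finally
$f_\rho=F_n+O(\rho^{\sigma-d})$ for $2^n\le\rho<2^{n+1}$. For $\gamma$ and $\gamma'$
within $o(\rho^{-\sigma})$ of $\gamma_c$ we conclude that
\begin{equation}\label{lin}
f_\rho(\gamma)-f_\rho(\gamma')
=(1-a+o(1))\,\Nt_\infty(\gamma-\gamma')+O(\rho^{\sigma-d}).
\end{equation}

Take $\rho=R$, for which $R^{\sigma-d}=o(N^{-1/2})$. By (\ref{fc}) and (\ref{lin}),
\[
\beta-f_R=(a+o(1))\Nt_\infty(\gamma-\gamma_c)-\gamma_c(\Nt_\infty-\Nt)+o(N^{-1/2}).
\]
The left side has the sign of $\beta-\beta_N$. The difference $\Nt_\infty-\Nt$ is
$O(L^{-\sigma})=o(R^{-\sigma})$ for nearest images, and $O(L^{-\alpha})$ for summed
images. This proves the rest of (ii). Applying (\ref{lin}) with
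$\gamma'=\beta_N/\Nt$ shows that (\ref{input}) holds for $\alpha>d$ as well.

\paragraph{The critical window.}
Let $\alpha$ be anywhere in (\ref{range}), and let $\beta$ be as in (i). For
$i\ne j$, the couplings $\gamma r_{ij}^{-\alpha}-(A_R)_{ij}$ that are still missing
lie between $\kappa/N$ and $\bar\kappa/N$, where
\[
\kappa=c\gamma NL^{-\alpha},\qquad\bar\kappa=C\gamma NR^{-\alpha},\qquad
\frac1\kappa\le\frac{\bar\kappa}{\kappa^2}\le CL^{\sigma+2\ep\alpha}\ln L=o(N^{1/2}).
\]
We add all of them except the uniform part $\kappa/N$, along a straight path. Let $p$,
$\chi$, $f$ and $V$ refer to the end of the path. There
$1/\chi=f-\beta+\kappa(1-1/N)$. Since $f\ge f_R$, (\ref{input}) gives
$\chi\le2/\kappa$, and by monotonicity this bound holds along the whole path. By
(\ref{df}) and (\ref{dV}), both $N^{1/2}f$ and $NV(N^{-1/4}x)$ change by
$O(\bar\kappa\kappa^{-2}N^{-1/2})=o(1)$, for fixed $x\ge0$. We combine this with
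(\ref{quartic}) and (\ref{input}). With $s=N^{-1/4}$,
\begin{equation}\label{limits}
s^2/\kappa\to0,\qquad s^{-2}(\kappa-1/\chi)\to at,\qquad s^{-4}V(sx)\to bx^4 .
\end{equation}
In particular $\kappa\chi\to1$.

Only the uniform coupling is left, and one gaussian transformation removes it. Up to a
factor independent of $\mathbf B$,
\[
Z(\beta,\mathbf B)=\int d^2h\;
\exp N\Big[p(|\mathbf h|)-\frac{|\mathbf h-\mathbf B|^2}{2\kappa}\Big].
\]
For $\mathbf h=s\x/\chi$ and $\mathbf B=s^3\y$, the square bracket equals $s^4$ times
\begin{equation}\label{expo}
\frac1{\kappa\chi}\Big[\x\cdot\y+\frac{\kappa-1/\chi}{2s^2}\,|\x|^2\Big]
-\frac{V(s|\x|)}{s^4}-\frac{s^2|\y|^2}{2\kappa}.
\end{equation}
By (\ref{limits}) this tends to $\Phi_{t,\y}(\x)$. The convergence is locally uniform
because $V$ is monotone. By (\ref{qb}), $V(M)/M^2$ increases. So for any fixed $x_0$
and small $s$ we have $s^{-4}V(s|\x|)\ge\frac12bx_0^2|\x|^2$ on $|\x|\ge x_0$. If
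$x_0$ is large, (\ref{expo}) is therefore below $-|\x|^2$ in that region. Dominated
convergence proves (\ref{window}).

\paragraph{The thermodynamic limit.}
Let $\alpha>d$. The couplings are summable, so $P$ exists and does not depend on the
boundary convention \cite{Rue}. We sum over images, and take $\beta=\beta_c+s^2t$ and
$\gamma=\beta/\Nt_\infty$. Choose $\rho$ by $s^4=\rho^{-\sigma-d/2}$, so that
\[
\rho^{-d/2}\ll s^2\ll\rho^{-\sigma}.
\]
The estimates below are uniform in large $L$.

The couplings left out of $A_\rho$ form the matrix $K$ obtained by periodizing
$\gamma\int_\rho^\infty v^{-\alpha-1}\psi(j/v)\,dv$. We keep its diagonal
$K_{00}=O(\rho^{-\alpha})$, which only multiplies $Z$ by a constant. The eigenvalues
of $K$ lie in $[0,\kappa]$, where now
$\kappa=\nm K_1=\beta-\nm{A_\rho}_1+O(\rho^{-\alpha})$ is of order $\rho^{-\sigma}$.

Let $p$, $\chi$, $V$ and the averages refer to $A_\rho$. The limits (\ref{limits})
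hold again, as $s\to0$. The first is clear, and the second follows from (\ref{fc}) and
(\ref{lin}). For the third, let $\rho_1<\rho$ be the range that corresponds to $M=sx$
through (\ref{Mrho}). Then $V_{\rho_1}(M)=(b+o(1))M^4$ by (\ref{quartic}), and
$V_\rho(M)-V_{\rho_1}(M)=o(M^4)$ by (\ref{drift}).

Take $\mathbf B=(B,0)$ with $B\ge0$, and define
\[
\Xi(B)=\frac1N\ln\Big\langle e^{\frac12\sum K_{ij}\m_i\cdot\m_j+BS}\Big\rangle_0,
\qquad
\Psi_\kappa(B)=\max_{h\ge0}\Big[p(h)-\frac{(h-B)^2}{2\kappa}\Big].
\]
Then $P$ is the limit of $\Xi(B)-\Xi(0)$. Keeping only the uniform mode of $K$ gives
\[
\tfrac12\sum K_{ij}\m_i\cdot\m_j\ge\frac{\kappa S^2}{2N}
\ge(h-B)S-\frac{N(h-B)^2}{2\kappa},
\]
so $\Xi\ge\Psi_\kappa$.

For an upper bound, in the spirit of Lebowitz and Penrose \cite{LP}, we use
\begin{equation}\label{inhom}
\ln\av{e^{\sum_i\mathbf h_i\cdot\m_i}}_0\le\sum_ip(|\mathbf h_i|).
\end{equation}
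To prove it, expand each factor $e^{\mathbf h_i\cdot\m_i}$ in a Fourier series. The
Bessel coefficients and the averages $\av{e^{\mathrm in\cdot\theta}}_0$ are
nonnegative, so the left side is largest when all the fields are parallel. Now raise
the parallel fields as $\min(|\mathbf h_i|,v)$, with $v$ going from $0$ to $\infty$.
At each $v$, Ginibre's inequalities give $\av{X_i}\le p'(v)$. Integration in $v$
yields (\ref{inhom}).

The gaussian transformation writes $e^{N\Xi}$ as the mean of
$\av{\exp\sum(\mathbf B+\boldsymbol\phi_i)\cdot\m_i}_0$. Here the two components of
$\boldsymbol\phi$ are independent centred gaussian fields of covariance $K$. Let
$\kappa'=\kappa(1+\rho^{-d})$. We have
$p(|\mathbf B+\boldsymbol\phi_i|)\le\Psi_{\kappa'}(B)+|\boldsymbol\phi_i|^2/2\kappa'$,
and so, by (\ref{inhom}),
\[
\Xi\le\Psi_{\kappa'}-\frac1N\ln\det\Big(1-\frac K{\kappa'}\Big)
\le\Psi_{\kappa'}+\frac{K_{00}}\kappa\ln(1+\rho^d).
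\]
The second step uses the convexity of $-\ln(1-v/\kappa')$ on $[0,\kappa]$. The last
term is $O(\rho^{-d}\ln\rho)=o(s^4)$. Both $\kappa$ and $\kappa'$ satisfy
(\ref{limits}). By the discussion of (\ref{expo}), both $s^{-4}\Psi_\kappa(s^3|\y|)$
and $s^{-4}\Psi_{\kappa'}(s^3|\y|)$ tend to $\max\Phi_{t,\y}$. This proves (\ref{TL}),
and completes the derivation of (i)--(iii).

\section{Conclusions}
Near the critical point the equivalence between model (\ref{ham}) and HMF continues
past $\alpha=d$. Since $P$ is convex in the field, (\ref{TL}) can be differentiated at
$y=|\y|>0$. The magnetization of the infinite system at $\beta_c+s^2t$ and $B=s^3y$ is
thus $(x+o(1))s$, where $x$ is the positive root of $y=4bx^3-atx$. In other words
\begin{equation}
B\simeq4bM^3-a(\beta-\beta_c)M\qquad\text{for }d<\alpha<\min(3d/2,d+2),
\end{equation}
which is (\ref{hmf}) up to two scale factors. On the critical isotherm
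$M\sim(B/4b)^{1/3}$, so there is no spontaneous magnetization at $\beta_c$. The same
two factors govern the finite system through (\ref{window}). The second moment of that
law gives, for these rotators, the susceptibility profile of \cite{BZ,LPS}.

For $\alpha<d$ the fluctuations distinguish between rescaling functions that give the
same free energy. Keep $\beta=2$ and the plain sum $\Nt$, which is of order
$N^{1-\alpha/d}$. By (ii), the critical law of HMF holds for $\alpha<3d/4$. At
$\alpha=3d/4$ it acquires the parameter $t=-2\zeta\lim N^{1/2}/\Nt^2$. For
$3d/4<\alpha<d$ we have $t\to-\infty$, and $N^{1/4}\mathbf M\to0$ because
$\av{|\mathbf M|^2}$ increases with $\beta$. The function used in \cite{CGM} exceeds
$\Nt$ by the modulus of the least eigenvalue of $(r_{ij}^{-\alpha})_{i\ne j}$, which
is at least $1$. With that choice $\beta=2$ leaves the window already for
$\alpha>d/2$. The rescaling function that reproduces the HMF window for every
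$\alpha\le d$ is $2\Nt/\beta_N$. For $d/2<\alpha<d$ it equals
$\Nt-(\zeta+o(1))/\Nt$.

Some points are not settled here. For $\alpha>d$ the constants $a$, $b$ and $\beta_c$
are obtained as limits and not in closed form. For the spontaneous magnetization above
$\beta_c$, (\ref{TL}) gives only the upper bound
$(1+o(1))[a(\beta-\beta_c)/4b]^{1/2}$. For $d\le4$ the range (\ref{range}) is expected
to be optimal, since logarithmic corrections are predicted at $\alpha=3d/2$
\cite{FMN}, but we have not proved this. The microcanonical critical window, which is
the one sampled by the hamiltonian dynamics, also remains to be studied.

\end{document}
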